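\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{remark}[thm]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pn}[1]{\|#1\|_{PM}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\re}{Re}

\title{Products of Ditkin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
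We show that the Cartesian product of two Ditkin sets need not be a Ditkin set. Counterexamples exist for a pair of locally compact abelian groups if and only if neither group is discrete. In particular, every non-discrete group contains a Ditkin set $E$ such that the ideal of $E\times E$ in the Fourier algebra has no approximate units. In compact totally disconnected groups, $E$ is a strong Ditkin set. As a consequence we obtain a Ditkin algebra whose projective tensor square is semisimple but is not a Ditkin algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact abelian group and $A(G)$ its Fourier algebra. A closed set $E\subset G$ determines two ideals: the ideal $I(E)$ of functions that vanish on $E$, and the ideal $j(E)$ of functions with compact support disjoint from $E$. The set is \hl{of synthesis} if $j(E)$ is dense in $I(E)$. It is a \hl{Ditkin set} if the approximation can be achieved by multiplication, that is, if
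\begin{equation}\label{ditkin}
f\in\overline{f\,j(E)}\qquad\text{for all } f\in I(E).
\end{equation}
These sets go back to Calder\'on \cite{Cal} and Herz \cite{Herz}; they are also called C-sets, Calder\'on sets, or Wiener--Ditkin sets. Following Wik \cite{Wik}, $E$ is a \hl{strong Ditkin set} if a single sequence $\psi_n\in j(E)$ satisfies $f\psi_n\to f$ for all $f\in I(E)$.

Condition \eqref{ditkin} is useful because of its permanence properties. Cosets of closed subgroups are Ditkin sets, so are finite unions of Ditkin sets, and so is every closed set whose boundary is a Ditkin set; see Rudin \cite[Section 7.5]{Ru}. Warner \cite{War} and Muraleedharan and Parthasarathy \cite{MP} proved further results on unions and intersections. For products, the passage from the product to the factors is the easy direction; see Nikou and O'Farrell \cite{NO} for this in the setting of Ditkin algebras. We are concerned with the other direction:
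\begin{center}
\emph{If $E\subset G$ and $E'\subset G'$ are Ditkin sets, is $E\times E'$ a Ditkin set?}
\end{center}
This is the Ditkin version of the product problem of spectral synthesis, which is recalled by Eleftherakis and Todorov \cite{ET}. We know of no earlier answer to it, even for strong Ditkin sets.

\begin{remark}
A counterexample cannot be assembled from the standard Ditkin sets. Products of cosets are cosets, and products of polyhedra are polyhedra. Thin sets offer little room either: Wik \cite{Wik} showed that nowhere dense strong Ditkin subsets of the circle are finite, and Rosenthal \cite{Ros} extended his argument to higher dimensions. The main task is therefore to produce Ditkin sets of a different kind. Ours have large interior.
\end{remark}

The answer to the question is no. In Theorem \ref{mainthm} we find in every non-discrete group $G$ a Ditkin set $E_G$ such that, for any two non-discrete groups, some $u\in I(E_G\times E_{G'})$ satisfies
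$$
u\notin\overline{u\,I(E_G\times E_{G'})}.
$$
If $G=G'$ is compact, $u$ has the form $u(x,y)=a(x)+a(y)$. If $G$ is moreover totally disconnected, $E_G$ is a strong Ditkin set. The cylinders $E_G\times G'$ and $G\times E_{G'}$ are always Ditkin sets, so both factors take part in the failure. With the easy discrete case, this answers the question for every pair of groups; see Corollary \ref{iffcor}.

The complement of $E_G$ is a disjoint union of open sets $\Omega_n$, which accumulate on the support of a measure $\mu$ carried by $E_G$. We arrange two properties that pull in opposite directions. On the one hand, $\Omega_n$ carries a measure extremely close to $\mu$ in the pseudomeasure norm. So a function that separates $\Omega_n$ from the support of $\mu$ has enormous norm. On the other hand, the same separation is a uniformly bounded operation \emph{on the ideal} $I(E_G)$. The second property leads to the Ditkin condition. In a product, however, a cut-off in one variable also meets functions that owe their vanishing to the other variable, and then the first property takes over.

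Several ingredients are classical. The bounded separation is a nearly isometric form of the fact that sets with few additive relations are $\Lambda(p)$-sets (Rudin \cite{Ru60}); we get it from the usual comparison of moments under limited independence. The pseudomeasures in Subsection \ref{malSSEC} are Malliavin's \cite{Mal}. We pass from a product of finite groups to $G$ by a Riesz product construction, in the spirit of the transfer arguments of Varopoulos \cite{Var}, and we extend functions from finite subgroups of the circle by the piecewise linear interpolation familiar from Herz's work \cite{Herz}.

\medskip
Section \ref{prelSEC} collects the tools. In Section \ref{conSEC} we construct the sets, and in Section \ref{ditSEC} we prove that they are Ditkin sets. Section \ref{prodSEC} treats their products, and Section \ref{algSEC} gives the application to Banach algebras. We end with some questions that remain open.

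\medskip\noindent
{\bf Conventions.} All groups are locally compact and abelian. We write $G$ additively and its dual $\Gamma$ multiplicatively. For a prime $p$, we denote by $Z_p\subset\T$ the group of $p$th roots of unity. Translates are written $f_y(x)=f(x-y)$.

An unmarked norm of a function is the norm of $A(G)\cong L^1(\Gamma)$ or of the Fourier--Stieltjes algebra $B(G)$. If $h\in A(\T^m)$ and $\chi_1,\ldots,\chi_m\in\Gamma$, then $h(\chi_1,\ldots,\chi_m)\in B(G)$ has norm at most $\|h\|$. The space $PM(G)=A(G)^*$ of \hl{pseudomeasures} is a $B(G)$-module. It contains $L^1(G)$ and the finite measures, and $\pn{\mu}=\sup_{\gamma\in\Gamma}|\int\gamma\,d\mu|$. The norms of $A$, $B$ and $PM$ are multiplicative on elementary tensors. The letter $C$ denotes constants that depend only on $p$.

\section{Preliminaries}\label{prelSEC}

\subsection{Ditkin sets}\label{ditSSEC}

We use two standard facts; see \cite[Sections 2.6 and 7.5]{Ru}.
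\begin{itemize}
\item[(D1)] A finite union of cosets of closed subgroups is a Ditkin set. This includes the empty set.
\item[(D2)] If $h\in A(\T^m)$ vanishes at a point, then near that point $h$ coincides with functions of arbitrarily small norm in $A(\T^m)$.
\end{itemize}

Let us dispose of the discrete case.

\begin{prop}\label{discprop}
If $E\subset G$ is a Ditkin set and $G'$ is discrete, then $E\times E'$ is a Ditkin set for every $E'\subset G'$.
\end{prop}

\begin{proof}
Let $f\in I(E\times E')$. Since $A(G')$ has a bounded approximate identity of finitely supported functions, $f$ is approximated by finite sums
$$
f\cdot(1\otimes v)=\sum_y v(y)f(\cdot,y)\otimes\U_{\{y\}}.
$$
Choose $\psi_y$ with $f(\cdot,y)\psi_y$ close to $f(\cdot,y)$, taking $\psi_y\in j(E)$ if $y\in E'$ and $\psi_y\in j(\emptyset)$ otherwise. Then $\psi=\sum_yv(y)\psi_y\otimes\U_{\{y\}}$ lies in $j(E\times E')$, and $f\psi$ is close to $f$.
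\end{proof}

\subsection{Characters at infinity}\label{charSSEC}

In this subsection $G$ is non-discrete, so that $\Gamma$ is not compact.

\begin{lemma}\label{netlem}
There is a net $(\gamma_\iota)$ in $\Gamma$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $\gamma_\iota^k\to\infty$ for all integers $k\ne0$.
\item[(ii)] For some prime $p$ we have $\gamma_\iota^p\to1$, and $\gamma_\iota^k\to\infty$ whenever $p\nmid k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma\mapsto\gamma^p$ is a proper map for every prime $p$, then any net tending to infinity satisfies (i). Otherwise there are a prime $p$ and a net $\gamma'_\iota\to\infty$ such that $(\gamma'_\iota)^p$ converges. Quotients of two far-out members of this net can be found outside any given compact set and with $p$th power in any given neighbourhood of $1$. This gives a net with $\gamma_\iota\to\infty$ and $\gamma_\iota^p\to1$. If $p\nmid k$, write $1=rk+sp$. A subnet of $(\gamma_\iota^k)$ staying in a compact set would then force the corresponding subnet of $(\gamma_\iota)$ to stay eventually in a compact set.
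\end{proof}

We fix such a net. In Case (i) we put $p=2$ and let $\lambda$ be the Haar probability of $\T$. In Case (ii) we let $\lambda$ be the Haar probability of $Z_p$. In both cases $\lambda$ is invariant under $Z_p$.

\begin{lemma}\label{limlem}
Let $\varphi_1,\ldots,\varphi_r\in L^1(G)$ and $h_1,\ldots,h_r\in C(\T)$. Put
$$
F_\iota=\sum_j\varphi_j\,h_j(\gamma_\iota),\qquad Q_k=\sum_j\varphi_j\int h_j(z)z^{-k}\,d\lambda(z)\quad(k\in\Z).
$$
Then $\limsup_\iota\pn{F_\iota}\le\sup_k\pn{Q_k}$ and $\int F_\iota\to\int Q_0$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that the $h_j$ are trigonometric polynomials. In Case (i), $F_\iota$ is then the finite sum $\sum_kQ_k\gamma_\iota^k$. In Case (ii), $\gamma_\iota^p\to1$ uniformly on compact sets, so $F_\iota-\sum_{k=0}^{p-1}Q_k\gamma_\iota^k\to0$ in $L^1(G)$. In either sum, $\gamma_\iota^{k-l}\to\infty$ for distinct indices $k,l$. The Fourier transforms of the summands are therefore translates of fixed functions in $C_0(\Gamma)$ that move apart. Both statements follow.
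\end{proof}

\subsection{Malliavin's pseudomeasures}\label{malSSEC}

The next lemma is Malliavin's construction \cite{Mal}, \cite[Section 7.6]{Ru}, repeated on countably many independent factors. We include the short proof.

\begin{lemma}\label{mallem}
Let $H_\infty$ be a countably infinite product of copies of $Z_p$. There are a probability measure $\rho$ on $H_\infty$ and bounded sequences $g_n\in A(H_\infty)$ and $\sigma_n\in PM(H_\infty)$ such that
$$
g_n\rho=0,\qquad g_n\sigma_n=\rho,\qquad g_r\sigma_n=0\quad(r\ne n).
$$
\end{lemma}

\begin{proof}
On $Z_p^\N$ put $g(z)=\sum_nn^{-2}\re z_n$. For $\frac14\le|s|\le1$, the unimodular function $e^{is\re z}$ on $Z_p$ is not a multiple of a character. By compactness, its Fourier coefficients are bounded by a constant $\theta<1$. The Fourier coefficients of $e^{itg}$ factor over the coordinates, and at least $|t|^{1/2}-1$ integers $n$ satisfy $\frac14\le|t|n^{-2}\le1$. Hence
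$$
\pn{e^{itg}}\le\theta^{|t|^{1/2}-1}\qquad(t\in\R).
$$
The continuous integrable function $t\mapsto\int e^{itg(z)}\,dz$ is not zero, so neither is its Fourier transform. After adding a real constant to $g$, we may assume that its integral is not zero. Define, as Bochner integrals in $PM$,
$$
\rho_0=\int_\R e^{itg}\,dt,\qquad\sigma_0=-i\int_\R te^{itg}\,dt.
$$
Integrating the derivatives of $e^{itg}$ and $te^{itg}$ over $\R$ gives $g\rho_0=0$ and $g\sigma_0=\rho_0$. Moreover, $\rho_0\ne0$ is the limit, as $\eta\downarrow0$, of the positive functions $\int e^{-\eta t^2}e^{itg}\,dt$. So it is a positive measure, and we divide $\rho_0$ and $\sigma_0$ by its mass.

Now write $H_\infty$ as a countable product of copies of $Z_p^\N$. Let $g_n$ be $g$ on the $n$th copy, let $\rho$ be the infinite tensor power of $\rho_0$, and let $\sigma_n$ be obtained from $\rho$ by replacing the $n$th factor with $\sigma_0$.
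\end{proof}

\subsection{A key lemma}\label{keySSEC}

The two competing properties from the introduction already occur in finite groups. It matters that the constant in Part (a) is close to $1$, since we shall multiply infinitely many such constants. We write $\E_\xi$ for the average over all characters $\xi$ of a finite group.

\begin{lemma}\label{keylem}
Let $0<\e\le1$ and $N\ge2$. There are $m\in\N$, disjoint sets $B^0,B^1\subset\{1\}\times Z_p^{m-1}\subset Z_p^m$ with $N$ elements each, and a function $s\colon B=B^0\cup B^1\to\{\pm1\}$ with the following properties.
\begin{enumerate}
\item[(a)] For all complex numbers $b_y$,
$$
\E_\xi\Bigl|\sum_{y\in B^0}b_y\xi(y)\Bigr|\le(1+\e)\,\E_\xi\Bigl|\sum_{y\in B}b_y\xi(y)\Bigr|.
$$
\item[(b)] The uniform probabilities $\beta^0$ on $B^0$ and $\beta^1$ on $B^1$ satisfy
$$
\pn{\beta^0-\beta^1},\ \pn{s\beta^0},\ \pn{s\beta^1}\ \le\ \frac C\e\Bigl(\frac{\log N}{N}\Bigr)^{1/2}.
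$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lceil(88/\e)^2\rceil$, and let $r$ be minimal with $p^r\ge4(2Np)^{2k}$. Then $\log p^r\le Ck\log N$. We work in $Z_p^r$; prefixing a coordinate equal to $1$ affects neither (a) nor (b).

Choose $y_1,\ldots,y_{2N}\in Z_p^r$ and signs $s_1,\ldots,s_{2N}$ independently and uniformly. There are at most $(2Np)^{2k}$ nontrivial relations $\prod y_j^{e_j}=1$, with exponents modulo $p$, that involve at most $2k$ of the $y_j$. Each holds with probability $p^{-r}$. So with probability at least $\frac34$ none holds; in particular the $y_j$ are distinct. For each $\xi$, each of the three averages
$$
\frac1N\sum_{j\le N}\bigl(\xi(y_j)-\xi(y_{N+j})\bigr),\qquad
\frac1N\sum_{j\le N}s_j\xi(y_j),\qquad
\frac1N\sum_{j>N}s_j\xi(y_j)
$$
exceeds $t$ in modulus with probability at most $4e^{-Nt^2/16}$, by Hoeffding's inequality. For $t=C(k\log N/N)^{1/2}$ with $C$ large, $12p^re^{-Nt^2/16}\le\frac12$. We fix an outcome that avoids all these events, and put $B^0=\{y_j\colon j\le N\}$, $B^1=\{y_j\colon j>N\}$ and $s(y_j)=s_j$. This gives (b).

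For (a), note that for a uniformly random character $\xi$, any $2k$ or fewer of the variables $\xi(y)$, $y\in B$, are independent and uniform on $Z_p$. Let $\zeta_y$ be fully independent and uniform on $Z_p$. We claim that
\begin{equation}\label{fool}
\Bigl|\,\E\bigl|{\textstyle\sum}b_y\xi(y)\bigr|-\E\bigl|{\textstyle\sum}b_y\zeta_y\bigr|\,\Bigr|\le\frac{11}{\sqrt k}
\qquad\text{if }{\textstyle\sum}|b_y|^2\le1.
\end{equation}
For $v\in\T$ put $X=\re(v\sum b_y\xi(y))$ and $Y=\re(v\sum b_y\zeta_y)$. Their moments agree up to order $2k$. Hoeffding's bound $\mathbb P(|Y|>x)\le2e^{-x^2/2}$ gives $\E Y^{2k}\le2(2k)^k$. Put $R=\sqrt k/e$. By Taylor's formula and $(2k)!\ge(2k/e)^{2k}$, for $0\le t\le R$,
$$
|\E\cos tX-\E\cos tY|\le\frac{4(2k)^kt^{2k}}{(2k)!}\le4\Bigl(\frac{t^2}{2R^2}\Bigr)^k\le\frac{2t^2}{R^2}.
$$
For $t>R$ we use the bound $2$. From $|x|=\frac2\pi\int_0^\infty(1-\cos tx)t^{-2}\,dt$ we get $\bigl|\E|X|-\E|Y|\bigr|\le8/(\pi R)$. Finally, $|z|$ is $\frac\pi2$ times the mean of $|\re vz|$ over $v\in\T$. As $4e<11$, this proves \eqref{fool}.

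Now let $\sum_{y\in B}|b_y|^2=1$. Jensen's inequality gives $\E|\sum_{B^0}b_y\zeta_y|\le\E|\sum_Bb_y\zeta_y|$. The latter sum has second absolute moment $1$ and fourth absolute moment at most $3$, so its first absolute moment is at least $3^{-1/2}$ by H\"older's inequality. Applying \eqref{fool} to both sums, we obtain
$$
\E_\xi\Bigl|\sum_{B^0}b_y\xi(y)\Bigr|\le\E_\xi\Bigl|\sum_Bb_y\xi(y)\Bigr|+\frac\e4,
\qquad
\E_\xi\Bigl|\sum_Bb_y\xi(y)\Bigr|\ge\frac1{\sqrt3}-\frac18>\frac14.
$$
This proves (a).
\end{proof}

\section{Construction of the sets}\label{conSEC}

\subsection{Thickening of finite sets}

Put $W(\delta)=\{e^{it}\colon|t|<\delta\}$. Given characters $\chi_1,\ldots,\chi_m$ of a group $G$ and a set $S\subset Z_p^m$, we define the open set
$$
U(S,\delta)=\bigcup_{y\in S}\{x\in G\colon\chi_i(x)\in y_iW(\delta)\text{ for }i=1,\ldots,m\}.
$$
If $\delta<\frac1{4p}$, the closures of the arcs $\om W(2\delta)$, $\om\in Z_p$, are disjoint. So disjoint sets $S$ give disjoint sets $U(S,2\delta)$.

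\begin{lemma}\label{multlem}
Let $\e$ and $B=B^0\cup B^1$ be as in Lemma \ref{keylem}. There is $0<\delta<\frac1{4p}$ such that the following holds for every group $G$ and all characters $\chi_1,\ldots,\chi_m$. If $f\in A(G)$ vanishes outside $U(B,2\delta)$, then $f\U_{U(B^0,2\delta)}\in A(G)$ and
$$
\|f\U_{U(B^0,2\delta)}\|\le(1+2\e)\|f\|.
$$
\end{lemma}

\begin{proof}
For $y\in B$ put $f^y=f\U_{U(\{y\},2\delta)}$. Fix $h\in A(\T)$ equal to $1$ near $1$ and to $0$ near the other points of $Z_p$. For small $\delta$ we have $f^y=f\prod_ih(\bar y_i\chi_i)$. So $f^y\in A(G)$ and $\|f^y\|\le\|h\|^m\|f\|$.

Write a character of $Z_p^m$ as $\xi(y)=\prod y_i^{k_i}$ with $0\le k_i<p$, and put $\chi^\xi=\prod\chi_i^{k_i}$. By (D2), the function $\prod z_i^{k_i}-\xi(y)$ on $\T^m$ coincides near $y$ with a function of norm at most $\e/(3|B|\,\|h\|^m)$. There are finitely many pairs $(\xi,y)$. Hence for small $\delta$, independent of $G$, of the $\chi_i$ and of $f$,
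$$
\sum_{y\in B}\|\chi^\xi f^y-\xi(y)f^y\|\le\frac\e3\|f\|\qquad\text{for all }\xi.
$$
Multiplication by $\chi^\xi$ is an isometry. So for every $S\subset B$ the norms of $\sum_Sf^y$ and $\sum_S\xi(y)f^y$ differ by at most $\frac\e3\|f\|$.

We apply Lemma \ref{keylem}(a) pointwise to the functions in $L^1(\Gamma)$ that correspond to the $f^y$, and integrate over $\Gamma$. This yields
$$
\E_\xi\Bigl\|\sum_{B^0}\xi(y)f^y\Bigr\|\le(1+\e)\,\E_\xi\Bigl\|\sum_B\xi(y)f^y\Bigr\|.
$$
Therefore $\|\sum_{B^0}f^y\|\le\bigl((1+\e)(1+\frac\e3)+\frac\e3\bigr)\|f\|\le(1+2\e)\|f\|$.
\end{proof}

\subsection{The set of a sequence of characters}\label{setSSEC}

Fix a prime $p$. For each $n\ge1$ we apply Lemmata \ref{keylem} and \ref{multlem} with
$$
\e=n^{-2},\qquad N=4^{n^2},
$$
and denote the resulting objects by $m_n$, $B_n=B_n^0\cup B_n^1$, $s_n$, $\beta_n^0$, $\beta_n^1$ and $\delta_n$. Thus
\begin{equation}\label{betaest}
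\pn{\beta_n^0-\beta_n^1},\ \pn{s_n\beta_n^0},\ \pn{s_n\beta_n^1}\ \le\ Cn^32^{-n^2}.
\end{equation}
Choose successive intervals $J_1,J_2,\ldots$ in $\N$ with $|J_n|=m_n$, leaving out one integer between neighbouring intervals. Let $J_\infty$ be the infinite set of remaining integers. We regard $B_n$ as a subset of $Z_p^{J_n}$; its elements have coordinate $1$ at the index $\min J_n$. Put $W_i=W(\delta_n)$ for $i\in J_n$ and $W_i=W(\frac1{5p})$ for $i\in J_\infty$.

Let $(\chi_i)_{i\in\N}$ be a sequence of characters of a group $G$. For $S\subset Z_p^{J_n}$ we write $U_n(S)=U(S,\delta_n)$ and $U_n^+(S)=U(S,2\delta_n)$, both formed with the characters $\chi_i$, $i\in J_n$. The open sets
$$
\Omega_n=U_1(B_1^0)\cap\ldots\cap U_{n-1}(B_{n-1}^0)\cap U_n(B_n^1)
$$
are pairwise disjoint.

\begin{defi}\label{sepdefi}
The \hl{set of} $(\chi_i)$ is the closed set $E=G\setminus\bigcup_n\Omega_n$. We say $(\chi_i)$ is \hl{separated} if there are a compact subgroup $K\subset G$, on which all $\chi_i$ are trivial, and points $x_n\in G$ such that
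\begin{itemize}
\item $x_n+K\to0$ in $G/K$;
\item $\chi_i(x_n)\in W_i$ for all $i\le\max J_n$;
\item $|\chi_i(x_n)-1|>1$ for $i=\min J_{n+1}$.
\end{itemize}
\end{defi}

\subsection{Choice of the characters}

Let now $G$ be non-discrete, with $p$, $\lambda$ and $(\gamma_\iota)$ as in Subsection \ref{charSSEC}. Put $H=Z_p^\N$. We choose the characters so that computations in $H$ can be carried over to $G$.

\begin{prop}\label{transprop}
There are a separated sequence $(\chi_i)$, with set $E$, and a linear map $\Phi\colon PM(H)\to PM(G)$ of norm at most $2$ such that:
\begin{enumerate}
\item For each $f\in A(H)$ there is $f^\sharp\in B(G)$ with $\|f^\sharp\|\le3\|f\|$ and
$$
f^\sharp\,\Phi(S)=\Phi(fS)\qquad(S\in PM(H)).
$$
\item If $f$ depends only on the coordinates in $J_1\cup\ldots\cup J_n$ and vanishes outside $B_1^0\times\ldots\times B_{n-1}^0\times B_n^1$, then $f^\sharp$ can be chosen to vanish on $E$.
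\item If $\nu$ is a probability measure carried by $\{y\in H\colon y|_{J_n}\in B_n^0\text{ for all }n\}$, then $\Phi(\nu)$ is a nonzero positive measure with compact support contained in $E$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with functions on $\T$. Let $\Delta_i$ be a symmetric triangle function with $\Delta_i(1)=1$ and support in $W_i$. Its Fourier coefficients are nonnegative. For $k\in\Z$, the function $\sum_{\om\in Z_p}\om^k\Delta_i(\bar\om z)$ has $r$th coefficient $p\hat\Delta_i(r)$ if $r\equiv k$ modulo $p$, and $0$ otherwise. So its norm is its value at $1$, which is $1$. Apply (D2) to $1-\Delta_i$, multiply the resulting small function by a fixed element of $A(\T)$ that is supported in $W_i$ and equals $1$ near $1$, and add the product to $\Delta_i$. We obtain $\tau_i\in A(\T)$, supported in $W_i$ and equal to $1$ near $1$, with
\begin{equation}\label{tauest}
\Bigl\|\sum_{\om\in Z_p}\om^k\tau_i(\bar\om\,\cdot\,)\Bigr\|\le1+2^{-i}\qquad(k\in\Z).
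\end{equation}
Choose a continuous function $\kappa_i\ge0$ on $\T$ with $\int\kappa_i\,d\lambda=1$, such that $\tau_i=1$ on the support of $\kappa_i$.

Fix a compactly supported probability density $\varphi$ on $G$. Once $\chi_1,\ldots,\chi_l$ are chosen, we define $\Phi_l\colon PM(Z_p^l)\to L^1(G)\subset PM(G)$ by
$$
\Phi_l(S)=\varphi\sum_{y\in Z_p^l}S(\{y\})\prod_{i\le l}\kappa_i(\bar y_i\chi_i).
$$
Here $\Phi_0$ is the map $c\mapsto c\varphi$. Let $d_l$ be the norm of the functional $S\mapsto\int\Phi_l(S)-\langle S,1\rangle$. We choose the characters inductively so that
\begin{equation}\label{indhyp}
\|\Phi_l\|<2,\qquad d_l<\tfrac12.
\end{equation}
This holds for $l=0$. Suppose it holds for $l-1$, and try $\chi_l=\gamma_\iota$. Denote by $S_\om\in PM(Z_p^{l-1})$ the slice of $S$ at $y_l=\om$. Then
$$
\Phi_l(S)=\sum_\om\Phi_{l-1}(S_\om)\,\kappa_l(\bar\om\gamma_\iota).
$$
By invariance of $\lambda$, the functions $Q_k$ of Lemma \ref{limlem} are
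$$
Q_k=c_k\,\Phi_{l-1}\Bigl(\sum_\om\om^{-k}S_\om\Bigr),\qquad c_k=\int\kappa_l(z)z^{-k}\,d\lambda(z).
$$
We have $|c_k|\le c_0=1$ and $\pn{\sum_\om\om^{-k}S_\om}\le\pn S$. The space $PM(Z_p^l)$ is finite-dimensional, and the maps $\Phi_l$ are bounded uniformly in $\iota$. So Lemma \ref{limlem} gives $\limsup_\iota\|\Phi_l\|\le\|\Phi_{l-1}\|$ and $\limsup_\iota d_l\le d_{l-1}$. Hence \eqref{indhyp} holds for all sufficiently large $\iota$.

We arrange separation along the way. Let $V_0$ be a compact neighbourhood of $0$. When the $\chi_i$ with $i\le\max J_n$ have been chosen, pick a compact neighbourhood $V_n$ of $0$ with $V_n-V_n\subset V_{n-1}$ and $\chi_i(V_n)\subset W_i$ for these $i$. Since $\int_{V_n}\gamma_\iota\to0$, we may choose $\chi_{\min J_{n+1}}$ so far out that its real part is less than $\frac12$ at some $x_n\in V_n$. Then $|\chi_{\min J_{n+1}}(x_n)-1|>1$. The intersection $K=\bigcap_nV_n$ is a compact subgroup, and $x_n+K\to0$ by compactness. Each $\chi_i(K)$ is a subgroup of $\T$ contained in $W_i$, hence trivial. So $(\chi_i)$ is separated.

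For $S\in PM(H)$, let $S^{(l)}$ be its image on $Z_p^l$; then $\pn{S^{(l)}}\le\pn S$. We define $\Phi(S)$ as the weak$^*$ limit of $\Phi_l(S^{(l)})$ along a fixed free ultrafilter on $\N$. Then $\Phi$ is linear and $\|\Phi\|\le2$.

If $f$ depends on the first $r$ coordinates, put
\begin{equation}\label{sharp}
f^\sharp=\sum_{y\in Z_p^r}f(y)\prod_{i\le r}\tau_i(\bar y_i\chi_i).
\end{equation}
Expanding $f$ in characters and using \eqref{tauest}, we get $\|f^\sharp\|\le\prod_i(1+2^{-i})\|f\|\le3\|f\|$. The product $\tau_i(\bar\om z)\kappa_i(\bar\om'z)$ equals $\kappa_i(\bar\om'z)$ if $\om=\om'$, and $0$ otherwise. Hence $f^\sharp\Phi_l(S^{(l)})=\Phi_l((fS)^{(l)})$ for $l\ge r$, and so $f^\sharp\Phi(S)=\Phi(fS)$. For general $f\in A(H)$, we apply this to each term of its Fourier series and sum. This proves (1). In the situation of (2), we use \eqref{sharp} with $r=\max J_n$. Then $f^\sharp$ vanishes outside $\Omega_n$.

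Finally, let $\nu$ be as in (3). The $\Phi_l(\nu^{(l)})$ are positive measures on the compact support of $\varphi$, with masses between $\frac12$ and $\frac32$. The same is then true of $\Phi(\nu)$. For $l\ge\max J_n$ they are all carried by one closed subset of $U_n(B_n^0)$, because $\kappa_i$ has compact support in $W_i$. So the support of $\Phi(\nu)$ lies in $\bigcap_nU_n(B_n^0)$, which meets no $\Omega_n$.
\end{proof}

\section{The Ditkin property}\label{ditSEC}

In this section $(\chi_i)$ is any separated sequence of characters of a group $G$, and $E$ is its set. For a function $f$ on $G$ we define the \hl{tails} $\Psi_0f=f$ and
$$
\Psi_nf=f\,\U_{U_1^+(B_1^0)\cap\ldots\cap U_n^+(B_n^0)}.
$$
If $f$ vanishes on $E$, then $\Psi_nf=\sum_{r>n}f\U_{\Omega_r}$ pointwise. Put $M=\prod_n(1+2n^{-2})<\infty$.

\begin{lemma}\label{taillem}
Let $f\in I(E)$. Then $\Psi_nf\in I(E)$, and
$$
\|\Psi_nf\|\le M\|f\|,\qquad\|\Psi_nf-(\Psi_nf)_{x_n}\|\le M\|f-f_{x_n}\|.
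$$
\end{lemma}

\begin{proof}
Let $X_n$ be the linear space of all $v\in A(G)$ such that, for each $j\le n$, the function $\Psi_{j-1}v$ vanishes outside $U_j^+(B_j)$. Applying Lemma \ref{multlem} $n$ times, we see that $\Psi_nv\in A(G)$ and $\|\Psi_nv\|\le M\|v\|$ for $v\in X_n$.

Let $y=0$ or $y=x_n$. Then $\chi_i(y)\in W_i$ for $i\le\max J_n$, so that $U_j(S)+y\subset U_j^+(S)$ for all $j\le n$. Suppose $f_y(x)\ne0$, and let $r$ be the index with $x-y\in\Omega_r$. Then $x\in U_j^+(B_j^0)$ for $j\le\min(r-1,n)$. If $r\le n$, then also $x\in U_r^+(B_r^1)$, and hence $x\notin U_r^+(B_r^0)$. It follows that $f_y\in X_n$ and $\Psi_n(f_y)=(\Psi_nf)_y$. Now take $v=f$ and $v=f-f_{x_n}$.
\end{proof}

The second estimate says that the tail is almost invariant under translation by $x_n$. But this translation moves the tail off its own support.

\begin{lemma}\label{nulllem}
$\|\Psi_nf\|\to0$ for every $f\in I(E)$.
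\end{lemma}

\begin{proof}
Fix $h\in A(\T)$ with $h(z)=1$ for $|z-1|\le\frac14$ and $h(z)=0$ for $|z-1|\ge\frac34$. Let $i=\min J_{n+1}$. The function $\Psi_nf$ vanishes outside $U_{n+1}(B_{n+1})$. On that set $|\chi_i-1|<\frac14$, because all elements of $B_{n+1}$ have $i$th coordinate $1$. Since $|\chi_i(x_n)-1|>1$, we have $|\chi_i-1|>\frac34$ wherever $(\Psi_nf)_{x_n}\ne0$. Therefore $\Psi_nf=h(\chi_i)\bigl(\Psi_nf-(\Psi_nf)_{x_n}\bigr)$, and Lemma \ref{taillem} gives
$$
\|\Psi_nf\|\le M\|h\|\,\|f-f_{x_n}\|.
$$
If $f$ is $K$-invariant, the right-hand side tends to $0$, since translation is continuous and $x_n+K\to0$. The statement then also holds for $\gamma f$ with $\gamma\in\Gamma$, because $\Psi_n(\gamma f)=\gamma\Psi_nf$.

The set $E$ is $K$-invariant, so the compact abelian group $K$ acts continuously on $I(E)$ by translation. The eigenvectors of this action span a dense subspace. Since characters of $K$ extend to $G$, each eigenvector has the form $\gamma f$ with $f\in I(E)$ invariant. The uniform bound in Lemma \ref{taillem} finishes the proof.
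\end{proof}

\begin{thm}\label{ditthm}
The set of a separated sequence is a Ditkin set. If $G$ is compact and totally disconnected, it is a strong Ditkin set.
\end{thm}

\begin{proof}
Let $f\in I(E)$ and put $f^{(r)}=f\U_{\Omega_r}=\Psi_{r-1}f-\Psi_rf\in A(G)$. By Lemma \ref{nulllem}, $f=\sum_rf^{(r)}$ in norm. So it suffices to show that $f^{(r)}\in\overline{f\,j(E)}$.

Let $D$ be the set of all $x$ such that, for some $i\in J_1\cup\ldots\cup J_r$, the value $\chi_i(x)$ is an endpoint of one of the arcs $\om W_i$, $\om\in Z_p$. By (D1), $D$ is a Ditkin set. It is disjoint from $\Omega_r$, and $\U_{\Omega_r}$ is locally constant outside $D$. In particular $f^{(r)}\in I(D)$, so there is $\psi\in j(D)$ with $f^{(r)}\psi$ as close to $f^{(r)}$ as we wish. The function $\psi\U_{\Omega_r}$ has compact support contained in $\Omega_r$, and it belongs locally to $A(G)$. Hence it lies in $j(E)$. Its product with $f$ is $f^{(r)}\psi$.

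If $G$ is compact and totally disconnected, then every character has finite range. So $\Omega_r$ is open and closed, and $\psi_n=\U_{\Omega_1\cup\ldots\cup\Omega_n}\in j(E)$. We have $f\psi_n=f-\Psi_nf\to f$ for all $f\in I(E)$.
\end{proof}

\begin{cor}\label{cylcor}
$E\times L$ is a Ditkin set in $G\times L$ for every group $L$.
\end{cor}

\begin{proof}
It is the set of the sequence $(\chi_i\otimes1)$, which is separated by means of $K\times\{0\}$ and the points $(x_n,0)$.
\end{proof}

\section{Products}\label{prodSEC}

For each non-discrete group $G$ we fix a sequence of characters as in Proposition \ref{transprop}, and denote its set by $E_G$. So far we have used only Part (a) of the key lemma. We now use Part (b).

\begin{prop}\label{divprop}
There are a function $a\in B(G)$ vanishing on $E_G$, a nonzero positive measure $\mu$ with compact support in $E_G$, and $\mu_n,T_n\in PM(G)$ such that, for all $n\ge1$,
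\begin{align}
aT_n&=\mu_n,&a\mu_n&=0,\label{alg}\\
\pn{T_n}&\le C^n(n!)^3,&\pn{\mu_n-\mu}&\le Cn^32^{-n^2}.\label{est}
\end{align}
\end{prop}

\begin{proof}
Write $H=H_0\times H_\infty$ with $H_0=\prod_nZ_p^{J_n}$ and $H_\infty=Z_p^{J_\infty}$. On $H_\infty$ we take $g_n,\sigma_n,\rho$ from Lemma \ref{mallem}. On $H_0$ we define the measures and functions
\begin{align*}
\alpha&=\beta_1^0\otimes\beta_2^0\otimes\ldots,\\
\alpha_n&=\beta_1^0\otimes\ldots\otimes\beta_{n-1}^0\otimes\beta_n^1\otimes\beta_{n+1}^0\otimes\ldots,\\
f_n&=s_1\U_{B_1^0}\otimes\ldots\otimes s_{n-1}\U_{B_{n-1}^0}\otimes s_n\U_{B_n^1}\otimes1\otimes\ldots.
\end{align*}
Since the $s_j$ are signs, $f_n^2\alpha_n=\alpha_n$. On a finite group, Cauchy--Schwarz and Parseval give $\|v\|\le(\sum_y|v(y)|^2)^{1/2}$. Together with \eqref{betaest}, this yields
$$
\|f_n\|\le\prod_{j\le n}2^{j^2},\qquad
\pn{f_n\alpha_n}\le\prod_{j\le n}Cj^32^{-j^2},\qquad
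\pn{\alpha_n-\alpha}\le Cn^32^{-n^2}.
$$
In particular $\|f_n\|\,\pn{f_n\alpha_n}\le C^n(n!)^3$.

Regard $f_n$ and $g_n$ as functions on $H$, and choose $f_n^\sharp$ as in Proposition \ref{transprop}(2). With $t_n=2^{-n}\|f_n\|^{-1}$, put
\begin{gather*}
a=\sum_nt_nf_n^\sharp g_n^\sharp,\qquad T_n=t_n^{-1}\Phi(f_n\alpha_n\otimes\sigma_n),\\
\mu_n=\Phi(\alpha_n\otimes\rho),\qquad\mu=\Phi(\alpha\otimes\rho).
\end{gather*}
The series converges absolutely in $B(G)$, and its terms vanish on $E_G$. By Proposition \ref{transprop}(3), $\mu$ has the stated properties. The estimates \eqref{est} hold after enlarging $C$. Finally, Proposition \ref{transprop}(1) and Lemma \ref{mallem} give
\begin{align*}
aT_n&=\sum_r\frac{t_r}{t_n}\Phi(f_rf_n\alpha_n\otimes g_r\sigma_n)=\Phi(f_n^2\alpha_n\otimes\rho)=\mu_n,\\
a\mu_n&=\sum_rt_r\Phi(f_r\alpha_n\otimes g_r\rho)=0.\qedhere
\end{align*}
\end{proof}

The $\mu_n$ converge much faster than the cost of dividing them by $a$ grows. With two variables we can exploit this: we divide in one variable while moving towards the limit in the other, and then exchange the roles.

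\begin{thm}\label{mainthm}
For every non-discrete locally compact abelian group $G$, the closed set $E_G\subset G$ has the following properties.
\begin{enumerate}
\item $E_G$ is a Ditkin set, and so is $E_G\times L$ for every locally compact abelian group $L$. If $G$ is compact and totally disconnected, $E_G$ is a strong Ditkin set.
\item For every non-discrete $G'$ there is $u\in I(E_G\times E_{G'})$ with
$$
u\notin\overline{u\,I(E_G\times E_{G'})}.
$$
In particular, $E_G\times E_{G'}$ is not a Ditkin set.
\item If $G'=G$ is compact, then $u$ can be taken as $a\otimes1+1\otimes a$ with $a\in I(E_G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{ditthm} and Corollary \ref{cylcor}.

Take the objects of Proposition \ref{divprop} for $G$, and denote those for $G'$ by primes. Put $v=a\otimes1+1\otimes a'\in B(G\times G')$ and
$$
T=T_1\otimes\mu_1'+\sum_{n\ge1}\Bigl(T_n\otimes(\mu'_{n+1}-\mu'_n)+(\mu_{n+1}-\mu_n)\otimes T'_{n+1}\Bigr).
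$$
By \eqref{est}, the $n$th term has norm at most $2^{-n^2+O(n\log n)}$, so the series converges in $PM(G\times G')$. By \eqref{alg},
\begin{align*}
vT&=\mu_1\otimes\mu'_1+\sum_{n\ge1}\Bigl(\mu_n\otimes(\mu'_{n+1}-\mu'_n)+(\mu_{n+1}-\mu_n)\otimes\mu'_{n+1}\Bigr)\\
&=\lim_n\mu_n\otimes\mu'_n=\mu\otimes\mu'.
\end{align*}
Choose $w\in A(G\times G')$ equal to $1$ on the compact support of $\mu\otimes\mu'$, and put $u=wv$. Then $u\in I(E_G\times E_{G'})$ and
$$
\langle T,u\rangle=\langle vT,w\rangle=\mu(G)\mu'(G')>0.
$$
On the other hand, $\mu\otimes\mu'$ is a measure carried by $E_G\times E_{G'}$. So for every $\psi\in I(E_G\times E_{G'})$,
$$
\langle T,u\psi\rangle=\int w\psi\,d(\mu\otimes\mu')=0.
$$
This proves (2). For (3), take $a'=a$ and $w=1$.
\end{proof}

Together with Proposition \ref{discprop}, we obtain:

\begin{cor}\label{iffcor}
For locally compact abelian groups $G$ and $G'$, the following are equivalent.
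\begin{enumerate}
\item $E\times E'$ is a Ditkin set for all Ditkin sets $E\subset G$ and $E'\subset G'$.
\item At least one of $G$ and $G'$ is discrete.
\end{enumerate}
\end{cor}

\section{The case of Ditkin algebras}\label{algSEC}

A unital, commutative, semisimple and regular Banach algebra is a \hl{Ditkin algebra} if every point of its character space satisfies the analogue of \eqref{ditkin}. Collapsing $E_G$ to a point turns Theorem \ref{mainthm} into a statement about such algebras.

\begin{cor}
Let $G$ be the Cantor group. The closed subalgebra $\A=\C1+I(E_G)$ of $A(G)$ is a Ditkin algebra. The projective tensor product $\A\widehat\otimes\A$ is semisimple, but it is not a Ditkin algebra.
\end{cor}

\begin{proof}
The character space of $\A$ is the one-point compactification $\Omega\cup\{\infty\}$ of $\Omega=G\setminus E_G$. Since $\A$ contains the indicator functions of all compact open subsets of $\Omega$, it is regular. Condition \eqref{ditkin} holds at $\infty$ by Theorem \ref{ditthm}. At $x\in\Omega$ we use the functions $1-\U_{x+V}$, where $V$ runs through small open subgroups. Indeed, $\|\U_{x+V}\|=1$, and so $\|f\U_{x+V}\|\to|f(x)|$, first for locally constant $f$ and then for all $f\in A(G)$.

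Let $\psi_n$ be as in the proof of Theorem \ref{ditthm}. Choose open subgroups $V_n$ decreasing to $\{0\}$ such that $\psi_n$ is $V_n$-invariant. Multiplying by $\psi_n$ and then averaging over $V_n$ defines finite rank operators on $I(E_G)$. They are uniformly bounded and converge strongly to the identity. So $\A$ has the approximation property, and elementary tensors of functionals separate the points of $\A\widehat\otimes\A$. By the Hahn--Banach theorem, the contractive homomorphism
$$
\A\widehat\otimes\A\longrightarrow A(G)\widehat\otimes A(G)=A(G\times G)
$$
is therefore injective. Hence $\A\widehat\otimes\A$ is semisimple.

This homomorphism maps the maximal ideal $\mathfrak m$ at $(\infty,\infty)$ into $I(E_G\times E_G)$. By Theorem \ref{mainthm}(3), the element $u=a\otimes1+1\otimes a$ of $\mathfrak m$ does not lie in $\overline{u\,\mathfrak m}$.
\end{proof}

\section{Final remarks and open problems}

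Our arguments leave the following questions undecided.

\begin{enumerate}
\item
Is $E\times L$ a Ditkin set for \emph{every} Ditkin set $E$ and every group $L$? By Corollary \ref{cylcor}, our sets are not counterexamples.

\item
Are there two strong Ditkin subsets of $\T$ whose product is not a Ditkin set? The operators $\Psi_n$ are uniformly bounded in every group. In a connected group, however, the proof of Theorem \ref{ditthm} must also remove the boundaries of the $\Omega_r$, and we have no uniform bound for that step.

\item
Given $k\ge2$, is there a closed set $E$ such that $E^k$ is a Ditkin set while $E^{k+1}$ is not? Theorem \ref{mainthm} settles the case $k=1$.
\end{enumerate}

\end{document}
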